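\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spec}[1]{\langle #1\rangle}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Inv}{Inv}

\begin{document}

\title[Littlewood--Richardson rules via dynamical vertex models]{Littlewood--Richardson rules for Macdonald polynomials\\ via dynamical vertex models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borodin and Wheeler expressed the nonsymmetric Macdonald polynomial $f_\mu$ as a partition function on a cylinder, whose configurations are the non-attacking fillings of Haglund--Haiman--Loehr. We give the same configurations the weights of an elliptic dynamical model. The partition function becomes a difference operator. We characterize it by an eigenvalue problem with the Cherednik--Dunkl spectrum, and show that in the trigonometric case it is $f_\mu$ evaluated at Cherednik--Dunkl operators. This yields a Littlewood--Richardson rule for multiplying $f_\mu$ by the symmetric Macdonald polynomials of any Levi subgroup of $GL_n$, with one factorized term for each non-attacking filling whose reading word satisfies a lattice condition. The formula of Borodin and Wheeler is the case of the torus.
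\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Nonsymmetric Macdonald polynomials}

The nonsymmetric Macdonald polynomials of Cherednik, Macdonald and Opdam form a basis of the polynomials in $x=(x_1,\dots,x_n)$, indexed by compositions $\mu\in\mathbb N^n$; see \cite{Mac}. We denote them by $f_\mu(x;q,t)$, with the conventions of Borodin and Wheeler \cite{BW}. For $\mu\in\mathbb Z^n$ put
\[
r_i(\mu)=\#\{j<i:\mu_j\le\mu_i\}+\#\{j>i:\mu_j<\mu_i\},
\qquad \spec{\mu}_i=q^{\mu_i}t^{r_i(\mu)} .
\]
We call $r_i(\mu)$ the \emph{rank} of the $i$-th part. The polynomial $f_\mu$ has coefficient $1$ at $x^\mu$ and satisfies $t^{n-i}Y_if_\mu=\spec{\mu}_if_\mu$, where the $Y_i$ are the Cherednik--Dunkl operators \eqref{Y}.

The main result of \cite{BW} (Theorems 1.3 and 4.2 there) identifies $f_\mu$ with a partition function on a cylinder. Configuration by configuration, this partition function is the sum over non-attacking fillings of \cite{HHL}; see \cite[Section 5]{BW}. It is thus an analogue of the tableau formula for a Schur function. For Schur functions the same tableaux also govern products and restrictions to Levi subgroups, once a lattice condition is imposed on the reading word. Our goal is to extend the theorem of \cite{BW} to that level. The closest earlier results are the following.

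{\bf 1.} Yip \cite[Theorems 4.2 and 4.4]{Yip} expanded the products $f_\mu P_\nu$ and $P_\mu P_\nu$, where $P_\nu$ is a symmetric Macdonald polynomial, as sums over alcove walks. Her rules hold for all reduced root systems, and extend the monomial expansion of \cite{RY}.

{\bf 2.} For $q=t=0$, rules in terms of fillings were found by Haglund, Luoto, Mason and van Willigenburg \cite{HLMW}. Du, Jin and Lin \cite{DJL} recently gave a $t$-analogue. They mention the introduction of $q$ as a goal, and refer to Yip's formula for it.

{\bf 3.} Other expressions for the structure constants come from inverting the Pieri rule \cite{Sch} and from generalized binomial coefficients \cite{Sahi2}.

\subsection{The dynamical vertex}

Besides $q$ and $t$ we use a step $h$ and an elliptic nome $p$, with $|p|<1$. We assume that $q,t,h$, and $p$ if it is nonzero, are multiplicatively independent complex numbers. Set
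\[
\theta(x)=\prod_{k\ge0}(1-p^kx)(1-p^{k+1}/x),\qquad
K(x)=\frac{\theta(tx)}{\theta(x)},\qquad
A_v(x)=\frac{\theta(t)\,\theta(vx)}{\theta(v)\,\theta(x)} .
\]
In the \emph{trigonometric case} $p=0$ one has $\theta(x)=1-x$.

Thin edges carry labels in $[n]=\{1,\dots,n\}$, and thick edges carry subsets of $[n]$. At a vertex, a thin line arrives with label $a$ and a thick line with a set $S\not\ni a$. The thin line leaves with a label $b\in S\cup\{a\}$, and the thick line with $(S\cup\{a\})\setminus\{b\}$. The weight depends on a spectral parameter $v$ and on dynamical variables $z=(z_1,\dots,z_n)$:
\begin{equation}\label{L}
L_v(a,S;b\,|\,z)=A_v(z_a/z_b)^{\one(a\ne b)}\prod_{c\in S\setminus\{b\}}K(z_c/z_b).
\end{equation}

\subsection{Cylindrical construction}

Let $\dg(\mu)=\{(i,j):i\in[n],\ 1\le j\le\mu_i\}$. A \emph{box} is an element of $\dg(\mu)$ or of the \emph{basement} $\{(i,0):i\in[n]\}$. We order the boxes in \emph{reading order}: first by the row $j$, then by the column $i$. Put $\leg(i,j)=\mu_i-j$. For $s=(i,j)\in\dg(\mu)$ put $s^-=(i,j-1)$ and
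\[
\arm(s)=\#\{s':s^-<s'<s,\ \leg(s')\le\leg(s)\},\qquad v(s)=q^{\leg(s)+1}t^{\arm(s)+1}.
\]
A \emph{non-attacking filling} $\sigma$ gives each box a label in $[n]$, so that $\sigma(i,0)=i$, and $\sigma(s')\neq\sigma(s)$ whenever $s^-<s'<s$. These definitions agree with those of \cite{BW}. The content $\ct(\sigma)\in\mathbb N^n$ counts the labels in $\dg(\mu)$.

Draw $n$ thin lines along a cylinder, the $i$-th made of edges $(i,0),\dots,(i,\mu_i)$. A single thick line, initially carrying $\varnothing$, winds around the cylinder and meets the upper ends of these edges in reading order. It absorbs a thin line, with weight $1$, at the end of its last edge. Everywhere else it crosses the thin line in a vertex \eqref{L}. The configurations are exactly the non-attacking fillings. At the vertex below $s\in\dg(\mu)$, the incoming set and the dynamical variables are
\[
S(s)=[n]\setminus\{\sigma(s'):s^-\le s'<s\},\qquad
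z^{(s)}_c=z_c\,h^{-\#\{s'\in\dg(\mu)\,:\,s'<s,\ \sigma(s')=c\}} .
\]
Write $(\tau^{-\beta}G)(z)=G(h^{-\beta}z)$, where $h^{-\beta}z=(h^{-\beta_1}z_1,\dots,h^{-\beta_n}z_n)$. Our partition function is
\begin{equation}\label{Z}
\Z_\mu=\sum_\sigma W(\sigma;z)\,\tau^{-\ct(\sigma)},\qquad
W(\sigma;z)=\prod_{s\in\dg(\mu)}t^{\arm(s)+1-n}L_{v(s)}\big(\sigma(s^-),S(s);\sigma(s)\,\big|\,z^{(s)}\big).
\end{equation}
We always regard it as an operator applied to \emph{symmetric} functions $G(z)$.

\subsection{Two properties, and the main theorem}

Let $\s_i$ exchange the coordinates $i$ and $i+1$, and define operators on functions of $z$ by
\begin{equation}\label{R}
R_i(v)=A_v(z_{i+1}/z_i)+K(z_i/z_{i+1})\,\s_i,\qquad (\pi G)(z)=G(z_2,\dots,z_n,z_1/h).
\end{equation}
Together with $\Z_0=1$, the next two relations determine all the $\Z_\mu$.

\begin{prop}\label{exchange}
If $\mu_i>\mu_{i+1}$, then $\Z_{\s_i\mu}=t^{-1}R_i\big(\spec{\mu}_i/\spec{\mu}_{i+1}\big)\,\Z_\mu$.
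\end{prop}

\begin{prop}\label{cyclic}
Let $\Phi\mu=(\mu_n+1,\mu_1,\dots,\mu_{n-1})$. Then $\Z_{\Phi\mu}=t^{r_n(\mu)+1-n}\,\pi\,\Z_\mu$.
\end{prop}

To state the main theorem we need two families of commuting operators. Let $\Y_i$ be the operator $t^{n-i}Y_i$, written in the variables $z$, with $(q,t)$ replaced by $(h^{-1},t^{-1})$. For $p\ne0$, let $\mathcal Y_i$ act on finite sums $D=\sum_{\beta\in\mathbb Z^n}c_\beta(z)\tau^{-\beta}$ by
\[
\mathcal Y_i:\ c_\beta(z)\longmapsto t^{i-1-|\beta|}(qt^n)^{\beta_i}\,c_\beta(z_1,\dots,z_i/p,\dots,z_n),
\qquad |\beta|=\textstyle\sum_j\beta_j .
\]
Put $\Inv(\beta)=\{(a,b,e)\in[n]^2\times\mathbb Z:\ \one(a<b)\le e<\beta_a-\beta_b\}$. We call $D$ \emph{regular} if the following hold.
\begin{itemize}
\item[(R1)] Each $c_\beta$ is meromorphic on $(\mathbb C^*)^n$, and its poles are simple and lie on the divisors $z_a/z_b\in h^{\mathbb Z}p^{\mathbb Z}$. For every symmetric Laurent polynomial $G$, the function $DG$ has no pole along the divisors $z_a/z_b\in h^{\mathbb Z}$.
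\item[(R2)] Each $c_\beta$ vanishes along $z_a=th^ez_b$ for all $(a,b,e)\in\Inv(\beta)$.
\end{itemize}

\begin{thm}\label{main}
Let $\mu$ be any composition.
\begin{itemize}
\item[(a)] If $p=0$, then $\Z_\mu=f_\mu(\Y_1,\dots,\Y_n;q,t)$ on symmetric functions.
\item[(b)] If $p\ne0$, then $\Z_\mu$ is nonzero and regular, and $\mathcal Y_i\Z_\mu=\spec{\mu}_i\Z_\mu$ for $1\le i\le n$. Every regular solution of these equations is a scalar multiple of $\Z_\mu$.
\end{itemize}
\end{thm}

\subsection{A Littlewood--Richardson rule}

Now take $p=0$. Cut $[n]$ into consecutive intervals $I_1<\dots<I_g$, called \emph{blocks}, and put $o(i)=|I_1|+\dots+|I_{k-1}|$ for $i\in I_k$. For compositions $\lambda$ and $\nu$, with $\nu$ weakly increasing in each block, set
\[
f^I_\lambda=\prod_k f_{\lambda|_{I_k}}(x_{I_k};h,t),\qquad P^I_\nu=\prod_k P_{\nu|_{I_k}}(x_{I_k};h,t).
\]
Here $P_\kappa$ is the monic symmetric Macdonald polynomial of the partition that rearranges $\kappa$.

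Given $\lambda$, write $b\lhd a$ if $a\ne b$ lie in the same block and $m_{ab}:=\lambda_a-\lambda_b-\one(a<b)\ge0$. This totally orders each block. Let $\rho_a=\#\{b:b\lhd a\}$ be the rank of $\lambda_a$ within its block. With $\epsilon$ an indeterminate, put
\begin{equation}\label{d}
\zeta(\lambda)_a=\epsilon^{-k}h^{\lambda_a}t^{\rho_a}\quad(a\in I_k),\qquad
d_\lambda=\prod_a t^{o(a)\lambda_a}\prod_{b\lhd a}\Big(t^{\lambda_b}\prod_{e=1}^{m_{ab}}\frac{1-h^et^{\rho_a-\rho_b}}{1-h^et^{\rho_a-\rho_b-1}}\Big).
\end{equation}

Let $\sigma$ be a non-attacking filling of shape $\mu$. Start from the vector $\lambda+1^n$, run through all boxes $s$ in reading order, and each time subtract $1$ from the coordinate $\sigma(s)$. We say that $\sigma$ is \emph{$\lambda$-lattice} if every vector $\kappa$ so obtained has $\kappa_b\le\kappa_a$ whenever $b\lhd a$. Let $\mathrm{LR}^\lambda_{\mu\nu}$ be the set of $\lambda$-lattice fillings whose last vector, $\lambda-\ct(\sigma)$, rearranges $\nu$ within each block.

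\begin{thm}\label{LR}
For any blocks, and any $\mu$ and $\nu$ as above,
\[
f_\mu(x;q,t)\,P^I_\nu=\sum_{\lambda\in\mathbb N^n}\frac{d_\lambda}{d_\nu}\Big(\sum_{\sigma\in\mathrm{LR}^\lambda_{\mu\nu}}W\big(\sigma;\zeta(\lambda)\big)\Big|_{\epsilon=0}\Big)f^I_\lambda .
\]
\end{thm}

All denominators have the form $1-q^it^j$ or $1-h^it^j$ with $(i,j)\ne(0,0)$, so one may put $h=q$ term by term. With one block, we then have the expansion of $f_\mu P_\nu$ in nonsymmetric Macdonald polynomials. With $\nu=0$, we have the branching rule for any Levi subgroup. With $\nu=0$ and $n$ blocks, we recover the partition function of \cite{BW} term by term (Section \ref{ssec:BW}). Corollary \ref{sym} treats $P_\mu P_\nu$.

To compare with \cite{Yip}, note that $|S(s)|$ does not depend on $\sigma$. Before any lattice or chamber condition is imposed, there are $\prod_s(|S(s)|+1)$ fillings, against $\prod_s2^{|S(s)|}$ alcove walks \cite{GR}. For $\mu=(k,0,\dots,0)$ these numbers are $n^{k-1}$ and $2^{(n-1)(k-1)}$.

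The rule has two limitations. The second factor must be symmetric in each block. Also, $A_v$ changes sign, so the rule does not prove that the structure constants are positive.

\subsection{Sources of the method}

The operator $R_i(v)$ is due to Shibukawa and Ueno \cite{SU}; it is a form of Felder's dynamical $R$-matrix. The weight \eqref{L} arises from it by the usual fusion procedure, cf.\ \cite{FV}. Grouping alcove walks box by box into fillings was done for monomial expansions by Lenart \cite{Len} and by Guo and Ram \cite{GR}. Factors resembling our $A_{v(s)}$, one for each pair of vertically adjacent boxes, occur in the raising operator formula of \cite{BHMPS}. Conditions (R1) and (R2) follow the residue construction of Hecke algebras \cite{GKV,Rains}. The uniqueness argument in Theorem \ref{main}(b) is modelled on the one for elliptic stable envelopes \cite{AO}, and recursions like Proposition \ref{exchange} govern elliptic Schubert classes \cite{RW}.

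\section{Nonsymmetric Macdonald polynomials}

In this section $p=0$. Standard facts about affine Hecke algebras can be found in \cite{Mac}.

\subsection{Cherednik--Dunkl operators and recursions}

As in \cite{BW}, let $(\omega g)(x)=g(x_2,\dots,x_n,qx_1)$ and
\begin{equation}\label{Y}
T_i=t-\frac{x_i-tx_{i+1}}{x_i-x_{i+1}}(1-\s_i),\qquad Y_i=T_{i-1}\cdots T_1\,\omega\,T_{n-1}^{-1}\cdots T_i^{-1}.
\end{equation}
One has $(T_i-t)(T_i+1)=0$. Extend $f_\mu$ to $\mu\in\mathbb Z^n$ by $f_{\mu+1^n}=x_1\cdots x_nf_\mu$. The recursions of Knop and Sahi \cite{Knop,Sahi} state that
\begin{equation}\label{KS1}
\Big(T_i+\frac{1-t}{1-\spec{\mu}_i/\spec{\mu}_{i+1}}\Big)f_\mu=tf_{\s_i\mu}\quad(\mu_i>\mu_{i+1}),\qquad T_if_\mu=tf_\mu\quad(\mu_i=\mu_{i+1}),
\end{equation}
and that $f_{\Phi\mu}=q^{-\mu_n}x_1\omega f_\mu$. Since $\omega=T_1^{-1}\cdots T_{n-1}^{-1}Y_n$, the last relation reads
\begin{equation}\label{KS2}
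f_{\Phi\mu}=t^{r_n(\mu)+1-n}\,\Gamma f_\mu,\qquad \Gamma=t^{n-1}x_1T_1^{-1}\cdots T_{n-1}^{-1}.
\end{equation}
Neither $T_i$ nor $\Gamma$ involves $q$. This is why $h$ may differ from $q$.

We will often use the following consequence of the definition of $r_i$: each part keeps its rank when it is moved by $\Phi$, or by an $\s_i$ with $\mu_i\ne\mu_{i+1}$.

\subsection{Operators in the dynamical variables}

Put
\[
\tilde T_i=\frac{1-t}{z_i/z_{i+1}-1}+K(z_i/z_{i+1})\,\s_i .
\]
This is $T_i^{-1}$ in the variables $z$, with $t$ replaced by $t^{-1}$. It satisfies $(\tilde T_i-t)(\tilde T_i+1)=0$, and
\begin{equation}\label{RT}
R_i(v)=\tilde T_i+\frac{1-t}{1-v},\qquad \Y_i=t^{i-n}\,\tilde T_{i-1}^{-1}\cdots\tilde T_1^{-1}\,\pi\,\tilde T_{n-1}\cdots\tilde T_i .
\end{equation}
These operators act on functions on any set of points with distinct coordinates that is stable under permutations and $h$-shifts. All our trigonometric operator identities hold on such sets, with the same proofs.

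\begin{lem}\label{inter}
If $G$ is symmetric, the map $g\mapsto g(\Y_1,\dots,\Y_n)G$ intertwines $T_i$ with $\tilde T_i$, and $\Gamma$ with $\pi$.
\end{lem}

\begin{proof}
The $\Y_j$ commute, $\tilde T_i\Y_{i+1}\tilde T_i=t\Y_i$, and $\tilde T_i$ commutes with $\Y_j$ for $j\neq i,i+1$. These are the relations between the $T_i$ and the $x_j$. They give the Bernstein relation
\[
\tilde T_i\,g(\Y)=(\s_ig)(\Y)\,(\tilde T_i-t)+(T_ig)(\Y).
\]
As $\tilde T_iG=tG$, the first claim follows. The second then follows from $\pi=t^{n-1}\Y_1\tilde T_1^{-1}\cdots\tilde T_{n-1}^{-1}$.
\end{proof}

\subsection{Action on expansion coefficients}

We need an explicit form of Cherednik's Fourier transform. Take a single block and $\epsilon=1$ in \eqref{d}, and put $\hat f_\lambda=d_\lambda f_\lambda(x;h,t)$ for $\lambda\in\mathbb Z^n$. Let $\mathcal O$ be the orbit of $\zeta(0)$ under permutations and $h$-shifts. A function $G$ on $\mathcal O$ \emph{represents} a Laurent polynomial $g$ if $g=\sum_\lambda G(\zeta(\lambda))\hat f_\lambda$.

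\begin{lem}\label{fourier}
If $G$ represents $g$, then $\tilde T_iG$, $\pi G$ and $\Y_iG$ represent $T_ig$, $\Gamma g$ and $x_ig$. For $\nu$ weakly increasing, the indicator function of the $S_n$-orbit of $\zeta(\nu)$ represents $d_\nu P_\nu(x;h,t)$.
\end{lem}

\begin{proof}
The map $\Phi$ does not change the number $m_{ab}$ attached to a pair of parts. Hence $d_{\Phi\lambda}=t^{n-1-r_n(\lambda)}d_\lambda$, and \eqref{KS2} gives $\Gamma\hat f_\lambda=\hat f_{\Phi\lambda}$. Since $(\pi G)(\zeta(\Phi\lambda))=G(\zeta(\lambda))$, the claim about $\pi$ follows.

Put $u=\zeta(\lambda)_i/\zeta(\lambda)_{i+1}$. For $\lambda_i\ne\lambda_{i+1}$ we have
\begin{equation}\label{That}
\Big(T_i+\frac{1-t}{1-u}\Big)\hat f_\lambda=K(1/u)\,\hat f_{\s_i\lambda}.
\end{equation}
Indeed, if $\lambda_i>\lambda_{i+1}$, then $\s_i$ increases a single $m_{ab}$ by one. So $d_{\s_i\lambda}/d_\lambda=(1-u)/(1-u/t)$, and \eqref{That} is \eqref{KS1}. The other case follows because
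$\big(T_i+\frac{1-t}{1-u}\big)\big(T_i+\frac{1-t}{1-1/u}\big)=K(u)K(1/u)$.
The coefficient of $\hat f_\lambda$ in $T_ig$ is therefore
\[
\frac{1-t}{u-1}\,G(\zeta(\lambda))+K(u)\,G(\s_i\zeta(\lambda))=(\tilde T_iG)(\zeta(\lambda)).
\]
This remains true if $\lambda_i=\lambda_{i+1}$, since then $u=1/t$ and the left-hand side is $tG(\zeta(\lambda))$. The claim about $\Y_i$ follows from \eqref{RT} and $x_i=t^{i-n}T_{i-1}^{-1}\cdots T_1^{-1}\Gamma T_{n-1}\cdots T_i$.

The indicator function represents $g=\sum_{\kappa\in S_n\nu}\hat f_\kappa$. It is symmetric, so $T_ig=tg$ for all $i$, and $g$ is symmetric. A symmetric element of the span of these $f_\kappa$ is a multiple of $P_\nu$. By triangularity, the coefficient of $x^\nu$ in $g$ is $d_\nu$.
\end{proof}

\section{Dynamical vertex models}

In this section $p$ is arbitrary.

\subsection{Yang--Baxter equation}

The operators \eqref{R} satisfy the Yang--Baxter equation \cite{SU}
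\begin{equation}\label{YB}
R_i(u)R_{i+1}(uv)R_i(v)=R_{i+1}(v)R_i(uv)R_{i+1}(u).
\end{equation}
Directly from the definitions, $R_i(u)$ and $R_j(v)$ commute for $|i-j|>1$, and
\begin{equation}\label{rot}
\pi R_{i-1}(v)=R_i(v)\pi\quad(2\le i\le n-1),\qquad \pi^2R_{n-1}(v)=R_1(v)\pi^2 .
\end{equation}

\subsection{Fusion}

\begin{prop}\label{fusion}
Let $G$ be symmetric in its last $m=n-k$ variables. For $k\le b\le n$, let $G_b$ be the value of $G$ at $z_1,\dots,z_{k-1},z_b$, followed by the remaining variables. Then
\[
R_{n-1}(v)R_{n-2}(tv)\cdots R_k(t^{m-1}v)\,G=\sum_{b=k}^nL_v\big(n,\{k,\dots,n-1\};b\,\big|\,z\big)\,G_b .
\]
\end{prop}

\begin{proof}
We use induction on $m$; the case $m=0$ is trivial. Put $H=R_{n-2}(tv)\cdots R_k(t^{m-1}v)G$ and $S=\{k,\dots,n-2\}$. Treating $z_n$ as a parameter, the induction hypothesis gives
\[
H=\sum_{b\in S\cup\{n-1\}}L_{tv}(n-1,S;b\,|\,z)\,G_b,\qquad
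\s_{n-1}H=\sum_{b\in S\cup\{n\}}L_{tv}(n,S;b\,|\,z)\,G_b .
\]
With $x=z_n/z_{n-1}$ we have $R_{n-1}(v)H=A_v(x)H+K(1/x)\s_{n-1}H$. The coefficients of $G_{n-1}$ and $G_n$ are visibly as stated. For $b\in S$, put $y=z_{n-1}/z_b$. After cancelling common factors, we need
\[
A_v(x)A_{tv}(y)+K(1/x)A_{tv}(xy)=A_v(xy)K(y).
\]
Since $\theta(1/x)=-\theta(x)/x$, this is the Weierstrass three-term identity
\[
\theta(t)\theta(vx)\theta(tvy)\theta(xy)-x\,\theta(v)\theta(t/x)\theta(tvxy)\theta(y)=\theta(tv)\theta(x)\theta(vxy)\theta(ty).
\]
To check it, note that the three terms have the same multiplier under $y\mapsto py$, and that it holds at $y=1$ and $y=1/x$. The difference of the two sides, divided by $\theta(y)\theta(xy)$, is thus holomorphic in $y\in\mathbb C^*$ with multiplier $(tv)^{-1}$. So it vanishes for generic parameters, and by continuity for all, including $p=0$.
\end{proof}

\section{Evaluating the partition function}

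\subsection{Paths of compositions}

We consider two kinds of steps between compositions, each with an operator:
\[
\kappa\to\s_i\kappa\ \ (\kappa_i>\kappa_{i+1}):\quad t^{-1}R_i\big(\spec{\kappa}_i/\spec{\kappa}_{i+1}\big);\qquad\qquad
\kappa\to\Phi\kappa:\quad t^{r_n(\kappa)+1-n}\pi .
\]
Each step increases $(|\kappa|,\sum_i i\kappa_i)$ lexicographically, and every nonzero composition is the end of some step. So every $\mu$ is reached by a path from $0$. The operator of a path is the product of the operators of its steps, with later steps on the left.

\begin{lem}\label{paths}
All paths from $0$ to $\mu$ have the same operator $\mathcal E_\mu$.
\end{lem}

\begin{proof}
By induction, the operator depends only on the last step, and the earlier steps may be chosen freely. Consider two different last steps.

If they are $\s_i$ and $\s_j$ with $|i-j|>1$, let both paths end with these two steps, whose operators commute. If they are $\s_i$ and $\s_{i+1}$, then $\mu_i<\mu_{i+1}<\mu_{i+2}$. Let the paths end with the two ways of reversing these three parts, and use \eqref{YB}.

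If they are $\Phi$ and $\s_i$ with $i\ge2$, let the paths end with $\s_{i-1},\Phi$ and with $\Phi,\s_i$. If they are $\Phi$ and $\s_1$, then $1\le\mu_1<\mu_2$, and we let the paths end with $\s_{n-1},\Phi,\Phi$ and with $\Phi,\Phi,\s_1$. In both cases use \eqref{rot}. The spectral parameters and powers of $t$ agree because parts keep their ranks.
\end{proof}

Since $\Phi^n\mu=\mu+1^n$, we obtain
\begin{equation}\label{shift}
\mathcal E_{\mu+1^n}=t^{-\binom n2}\pi^n\mathcal E_\mu .
\end{equation}

\subsection{The helical path}\label{ssec:helix}

Fix $\mu$ and a box $s$. In each column that has a box $\ge s$, take the lowest such box. List these boxes as $s=s_1<s_2<\dots<s_k$, and put
\[
\kappa(s)=(\leg(s_1)+1,\dots,\leg(s_k)+1,0,\dots,0)\in\mathbb N^n .
\]
For the first box this is $\mu+1^n$. Let $\bar s$ be the successor of $s$ in reading order, with $\kappa(\bar s)=0$ if $s$ is the last box. We pass from $\kappa(\bar s)$ to $\kappa(s)$ as follows.

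{\bf 1.} Suppose that $s$ is the top box of its column. The list for $\bar s$ is $s_2,\dots,s_k$, so $\kappa(s)=\Phi\kappa(\bar s)$. The last zero of $\kappa(\bar s)$ has rank $n-k$, and the operator is $t^{1-k}\pi$. Over the $n$ top boxes, $k$ takes each of the values $1,\dots,n$ once. These powers of $t$ therefore multiply to $t^{-\binom n2}$.

{\bf 2.} Suppose that $s=u^-$ for some $u\in\dg(\mu)$. Then $s_2,\dots,s_k$ are the boxes strictly between $s$ and $u$, and the list for $\bar s$ is $s_2,\dots,s_k,u$. Move the $k$-th part of $\kappa(\bar s)$ past the $m=n-k$ zeros, and then apply $\Phi$. The zeros have ranks $0,\dots,m-1$. The moving part equals $\leg(u)+1$ and has rank $m+\arm(u)$. So the operator is
\[
t^{\arm(u)+1-n}\,\pi\,R_{n-1}(v)R_{n-2}(tv)\cdots R_k(t^{m-1}v),\qquad v=v(u).
\]

\subsection{Proof of Propositions \ref{exchange} and \ref{cyclic}}\label{ssec:expand}

It suffices to show that $\Z_\mu G=\mathcal E_\mu G$ for symmetric $G$. Let $G_s$ be the result of applying to $G$ the operators of the helical path from $0$ to $\kappa(s)$, with the scalar powers of $t$ omitted. For distinct $b_1,\dots,b_k\in[n]$, let $G_s[b_1,\dots,b_k\,|\,w]$ be the value of $G_s$ at $w_{b_1},\dots,w_{b_k}$, followed by the other coordinates of $w$. Put $S=[n]\setminus\{b_1,\dots,b_k\}$, and let $w'$ be $w$ with $w_{b_1}$ divided by $h$.

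By descending induction on $s$, the function $G_s$ is symmetric in its last $n-k$ variables, and
\begin{equation}\label{step}
G_s[b_1,\dots,b_k\,|\,w]=
\begin{cases}
G_{\bar s}[b_2,\dots,b_k\,|\,w']&\text{in case {\bf 1}},\\[3pt]
\displaystyle\sum_{b\in S\cup\{b_1\}}L_{v(u)}(b_1,S;b\,|\,w')\,G_{\bar s}[b_2,\dots,b_k,b\,|\,w']&\text{in case {\bf 2}}.
\end{cases}
\end{equation}
Indeed, given the symmetry of $G_{\bar s}$, the formula follows from the definition of $\pi$ and Proposition \ref{fusion}. Its right-hand side does not depend on the order of the variables indexed by $S$.

Now iterate \eqref{step}, starting from $G_{(1,0)}[1,\dots,n\,|\,hz]$, and record each summation index $b$ as $\sigma(u)$. The only constraint is that $b$ differ from the labels of $s_2,\dots,s_k$. So we obtain each non-attacking filling once, and $S=S(u)$.

At the vertex for $u$, the variable $hz_c$ has been divided by $h$ once for each box $\le u^-$ with label $c$. The weight involves only $c\in S\cup\{b_1\}$, and no box strictly between $u^-$ and $u$ has such a label. So for these $c$ we may count all boxes $<u$ with label $c$. Exactly one of them is in the basement, whence $w'_c=z_c^{(u)}$. At the end, $G$ is evaluated at $h^{-\ct(\sigma)}z$.

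Restoring the powers of $t$, we find $(\mathcal E_{\mu+1^n}G)(hz)=t^{-\binom n2}(\Z_\mu G)(z)$. By \eqref{shift}, $\Z_\mu G=\mathcal E_\mu G$. \qed

\subsection{Proof of Theorem \ref{main}(a)}

Apply the map of Lemma \ref{inter} to \eqref{KS1} and \eqref{KS2}. By \eqref{RT}, the functions $f_\mu(\Y;q,t)G$ obey the recursions of Propositions \ref{exchange} and \ref{cyclic}. Both families equal $G$ at $\mu=0$, so they coincide. \qed

\subsection{Proof of Theorem \ref{main}(b)}

We use $K(px)=t^{-1}K(x)$ and $A_v(px)=v^{-1}A_v(x)$.

We first record a consequence of (R1). Fix a divisor $z_a=h^mz_b$. Let $\beta'$ be obtained from $\beta$ by replacing $(\beta_a,\beta_b)$ with $(\beta_b+m,\beta_a-m)$. At a generic point of the divisor, $h^{-\gamma}z$ is a permutation of $h^{-\beta}z$ exactly when $\gamma\in\{\beta,\beta'\}$. Symmetric Laurent polynomials take arbitrary values on finitely many orbits. Taking the residue of $DG$, we see that
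\begin{equation}\label{res}
c_\beta+c_{\beta'}\ \text{has no pole along } z_a=h^mz_b .
\end{equation}

Define the \emph{size} of $\beta$ to be the pair $(\sum_i\beta_i^2,\sum_ii\beta_i)$, ordered lexicographically, and put
\[
e_\beta(z)=\prod_{(a,b,e)\in\Inv(\beta)}K(h^ez_b/z_a).
\]

\begin{lem}\label{unique}
Let $D\neq0$ be regular, with $\mathcal Y_iD=\spec{\mu}_iD$ for all $i$. If $\beta$ has maximal size subject to $c_\beta\ne0$, then $\beta=\mu$, and $c_\mu$ is a constant multiple of $e_\mu$.
\end{lem}

\begin{proof}
Consider a divisor $z_a=h^mz_b$, with the indices named so that $r_a(\beta)>r_b(\beta)$. Put $\delta=\beta_a-\beta_b\geq0$. Passing from $\beta$ to $\beta'$ changes the sum of squares by $2m(m-\delta)$. So $\beta'$ has larger size if $m<0$ or $m>\delta$. The same holds if $m=0<\delta$ and $a<b$. If $m=\delta$, then $\beta'=\beta$. By \eqref{res}, $c_\beta$ can therefore have a pole along the divisor only if $(a,b,m)\in\Inv(\beta)$.

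The eigenvalue equations carry this statement, and (R2), to all $p$-translates of the divisors. Hence $g=c_\beta/e_\beta$ is holomorphic on $(\mathbb C^*)^n$.

The number of triples in $\Inv(\beta)$ with $a=i$, less the number with $b=i$, is
\[
\sum_{j:\,r_j<r_i}\big(\beta_i-\beta_j-\one(i<j)\big)-\sum_{j:\,r_j>r_i}\big(\beta_j-\beta_i-\one(j<i)\big)=n\beta_i-|\beta|+i-1-r_i(\beta).
\]
So $e_\beta\tau^{-\beta}$ is an eigenvector of $\mathcal Y_i$ with eigenvalue $\spec{\beta}_i$. Therefore $z_i\mapsto z_i/p$ multiplies $g$ by $\spec{\mu}_i/\spec{\beta}_i$. The Laurent expansion of $g$ shows that these ratios are powers of $p$. As the parameters are independent, $\beta=\mu$ and $g$ is constant.
\end{proof}

By the lemma, a regular solution is determined by the constant $c_\mu/e_\mu$. This proves uniqueness. The operator $\Z_0=1$ is a regular solution for $\mu=0$. By Propositions \ref{exchange} and \ref{cyclic}, it remains to check that each step turns a nonzero regular solution $D$ for $\kappa$ into one for the next composition.

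\emph{The step $\Phi$.} The coefficient of $\pi D$ at $\Phi\beta$ is $c_\beta(z_2,\dots,z_n,z_1/h)$. This substitution preserves (R1), and takes the divisors in (R2) for $\beta$ to those for $\Phi\beta$. From the definition of $\mathcal Y_i$ we get $\mathcal Y_{i+1}(\pi D)=\pi(\mathcal Y_iD)$ and $\mathcal Y_1(\pi D)=q\,\pi(\mathcal Y_nD)$. So $\pi D$ has the eigenvalues $\spec{\Phi\kappa}$.

\emph{The step $\s_i$.} Put $v=\spec{\kappa}_i/\spec{\kappa}_{i+1}$, $A=A_v(z_{i+1}/z_i)$ and $B=K(z_i/z_{i+1})$. The coefficient of $R_i(v)D$ at $\beta$ is
\begin{equation}\label{newc}
A\,c_\beta(z)+B\,c_{\s_i\beta}(\s_iz).
\end{equation}
The operator $\mathcal Y_i$ multiplies the first term by $v^{-1}\spec{\kappa}_i$ and the second by $t\cdot t^{-1}\spec{\kappa}_{i+1}$. Both factors equal $\spec{\kappa}_{i+1}$. Likewise $\mathcal Y_{i+1}$ multiplies both terms by $\spec{\kappa}_i$. The other eigenvalues are unchanged, so we obtain $\spec{\s_i\kappa}$.

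Condition (R1) is inherited away from the poles $z_i/z_{i+1}\in p^{\mathbb Z}$ of $A$ and $B$. Along $z_i=z_{i+1}$, write $R_i(v)=(A+B)+B(\s_i-1)$. The sum $A+B$ has no pole there, so neither has $R_i(v)DG$. By \eqref{res}, $c_{\s_i\beta}(\s_iz)-c_\beta(z)$ has no pole there either, so the pole of \eqref{newc} is at most simple. The eigenvalue equations give the same bound on the $p$-translates.

For (R2), the function $c_{\s_i\beta}(\s_iz)$ vanishes on all the divisors required for $\beta$, except possibly $z_{i+1}=tz_i$. There $B$ vanishes.

Finally, $\s_i\kappa$ has larger size than $\kappa$, so Lemma \ref{unique} gives $c_{\s_i\kappa}=0$ and $c_\kappa\ne0$. Thus \eqref{newc} is nonzero at $\beta=\s_i\kappa$. \qed

\section{Littlewood--Richardson rules}

From now on $p=0$.

\subsection{Separating the blocks}\label{ssec:blocks}

Let $\mathcal O$ be the orbit of the point $\zeta(0)$ of \eqref{d} under permutations and $h$-shifts. On functions on $\mathcal O$, the operators $\tilde T_i^{\pm1}$, $\pi$ and $\Z_\mu$ are matrices with finitely many nonzero entries in each row. All entries are regular at $\epsilon=0$, because
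\begin{equation}\label{limits}
K(0)=1,\qquad K(\infty)=t,\qquad A_v(0)=\frac{1-t}{1-v},\qquad A_v(\infty)=\frac{v(1-t)}{1-v}.
\end{equation}
We set $\epsilon=0$ in the entries, keeping $\mathcal O$ as the index set. Theorem \ref{main}(a) remains valid. Call a point \emph{sorted} if, for each $k$, its coordinates in the positions $I_k$ carry the factor $\epsilon^{-k}$.

\begin{lem}\label{levi}
Let $i\in I_k$ and $o=o(i)$. At sorted points, $\Y_iG=t^{-o}\,\Y^{(k)}_{i-o}G$. Here $\Y^{(k)}_1,\Y^{(k)}_2,\dots$ are the operators \eqref{RT} in the $|I_k|$ variables $z_{I_k}$.
\end{lem}

\begin{proof}
If $z_j/z_{j+1}\to0$ as $\epsilon\to0$, then $(\tilde T_j^{-1}G)(z)=t^{-1}G(\s_jz)$. If $z_j/z_{j+1}\to\infty$, then $(\tilde T_jG)(z)=tG(\s_jz)$. Put $N=|I_k|$ and expand $(\Y_iG)(z)$ from the left, using \eqref{RT}.

The factors $\tilde T_{i-1}^{-1}\cdots\tilde T_{o+1}^{-1}$ act inside the block. Next, $\tilde T_o^{-1}\cdots\tilde T_1^{-1}$ carries the first coordinate of the block to position $1$, with weight $t^{-o}$. Then $\pi$ divides it by $h$ and puts it in position $n$. The factors $\tilde T_{n-1}\cdots\tilde T_{o+N}$ carry it to position $o+N$, with weight $t^{n-o-N}$. Together, these three moves are $t^{n-2o-N}$ times the operator $\pi$ of the block. The remaining factors act inside the block, and $t^{i-n}t^{n-2o-N}=t^{-o}\,t^{(i-o)-N}$.
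\end{proof}

\subsection{Proof of Theorem \ref{LR}}\label{ssec:LR}

Say that $G$ represents $g$ if $g=\sum_\lambda G(\zeta(\lambda))\,d_\lambda f^I_\lambda$. The points $\zeta(\lambda)$ are sorted. By Lemma \ref{levi}, and Lemma \ref{fourier} applied in each block, $\Y_iG$ then represents $x_ig$. The factor $t^{-o}$ is accounted for by the first product in $d_\lambda$.

Let $G$ be the indicator function of the $S_n$-orbit of $\zeta(\nu)$. It is symmetric and represents $d_\nu P^I_\nu$. By Theorem \ref{main}(a), $\Z_\mu G$ represents $d_\nu f_\mu(x;q,t)P^I_\nu$. So the coefficient of $f^I_\lambda$ in $f_\mu P^I_\nu$ is
\[
\frac{d_\lambda}{d_\nu}\sum_\sigma W(\sigma;\zeta(\lambda))\big|_{\epsilon=0}\;G\big(h^{-\ct(\sigma)}\zeta(\lambda)\big).
\]
The last factor is $1$ if $\lambda-\ct(\sigma)$ is the blockwise rearrangement of $\nu$ that weakly increases along $\lhd$. Otherwise it is $0$. It remains to show that $W(\sigma;\zeta(\lambda))=0$ when $\sigma$ is not $\lambda$-lattice.

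Let $s$ be the first box at which the lattice condition fails. Put $b=\sigma(s)$, and let $\kappa$ be the vector just before the subtraction at $s$. Then $b$ has an immediate predecessor $c\lhd b$, and $\kappa_c=\kappa_b$. If $s$ were in the basement, we would have $\kappa_c=\lambda_c+\one(b<c)\le\lambda_b<\kappa_b$. So $s\in\dg(\mu)$.

Suppose that $\sigma(s')=c$ for some box with $s^-\le s'<s$. No box strictly between $s'$ and $s$ has label $b$. So just before $s'$ the coordinate $c$ exceeded the coordinate $b$, contrary to the choice of $s$. Hence $c\in S(s)$, and the weight contains the factor $K(z^{(s)}_c/z^{(s)}_b)=K(1/t)=0$. \qed

\subsection{Connection with the formula of Borodin--Wheeler}\label{ssec:BW}

Take $n$ blocks and $\nu=0$. Then $d_\lambda f^I_\lambda=\prod_b(t^{b-1}x_b)^{\lambda_b}$, and the lattice condition is empty. For $s\in\dg(\mu)$ with $\sigma(s^-)=a$ and $\sigma(s)=b$, put $\inv(s)=\#\{s':s^-<s'<s,\ \sigma(s')>b\}$. The set $S(s)$ has $n-b-\one(a>b)-\inv(s)$ elements larger than $b$. By \eqref{limits}, Theorem \ref{LR} becomes
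\[
f_\mu=\sum_\sigma x^{\ct(\sigma)}\,t^{\sum_s(\arm(s)-\inv(s))}\prod_{\sigma(s)>\sigma(s^-)}\frac{1-t}{1-v(s)}\prod_{\sigma(s)<\sigma(s^-)}\frac{t^{-1}v(s)(1-t)}{1-v(s)} .
\]
These are the weights found in \cite[Section 5]{BW} for the configurations of their cylinder, provided that the exponent of $t$ is their statistic $\Delta(\sigma)$.

That statistic is a sum over triples $(i',j-1)$, $(i,j)$, $(i',j)$ with $i<i'$, of which the first two members are boxes. Let $\alpha,\beta,\gamma$ be the labels, with $\gamma=\infty$ if $(i',j)$ is not a box. The triple contributes $1-\one(\alpha>\beta)-\one(\beta>\gamma)$. Each pair counted by $\sum_s\inv(s)$ occurs in exactly one triple. A pair of columns $i<i'$ gives $\min(\mu_i,\mu_{i'}+1)$ triples, which is also its contribution to $\sum_s\arm(s)$. So the two exponents agree.

\subsection{Symmetric polynomials}

Let $\mu$ be a partition with $\ell\geq1$ nonzero parts, of which $m_k$ are equal to $k$. A \emph{free filling} is defined like a non-attacking filling, but with the basement removed. Define $S(s)$ and $z^{(s)}$ as before, ignoring the basement. Let $W^\circ(\sigma;z)$ be the product of the weights $L_{v(s)}$ in \eqref{Z}, with the powers $t^{\arm(s)+1-n}$ omitted, and with no factor $A_{v(s)}$ in the first row. Put
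\[
\mathrm n(\mu)=\sum_i(i-1)\mu_i,\qquad [m]!=\prod_{j=1}^m\frac{1-t^j}{1-t},\qquad C_\mu=t^{(n-1)|\mu|-\mathrm n(\mu)}\prod_{k\ge1}[m_k]! .
\]
Write $\lambda^-$ for the increasing rearrangement of $\lambda$, and use \eqref{d} with one block.

\begin{cor}\label{sym}
On symmetric functions,
\begin{equation}\label{Pop}
P_\mu(\Y_1,\dots,\Y_n;q,t)=C_\mu^{-1}\sum_{\sigma\ \mathrm{free}}W^\circ(\sigma;z)\,\tau^{-\ct(\sigma)} .
\end{equation}
For partitions $\lambda$ and $\nu$ with at most $n$ parts, the coefficient of $P_\lambda(x;h,t)$ in $P_\mu(x;q,t)P_\nu(x;h,t)$ is
\[
\frac{d_{\lambda^-}}{C_\mu\,d_{\nu^-}}\sum_\sigma W^\circ\big(\sigma;h^{\lambda_1}t^{n-1},h^{\lambda_2}t^{n-2},\dots,h^{\lambda_n}\big).
\]
The sum is over free fillings whose labels, subtracted from $\lambda$ in reading order, lead through partitions to $\nu$.
\end{cor}

\begin{proof}
The helical path passes through $\kappa(1,1)=\mu$. So $f_\mu(\Y)G$ is a power of $t$ times $G_{(1,1)}$. By \eqref{step}, this function is symmetric in its last $n-\ell$ variables, and is a sum over the free fillings with first row $1,\dots,\ell$. Apply the Hecke symmetrizer
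\[
\sum_{w\in S_n}\tilde T_w=\sum_{w\in S_n}w\circ\prod_{i<j}K(z_j/z_i).
\]
The permutations of the last $n-\ell$ variables give the factor $[n-\ell]!$. The cosets give all possible first rows, with their weights in $W^\circ$. On the other hand, $\sum_wT_wf_\mu$ is a multiple of $P_\mu$. By Lemma \ref{inter}, the sum in \eqref{Pop} equals $C\,P_\mu(\Y)$ for some constant $C$.

To find $C$, pass to the limit of Section \ref{ssec:blocks} with $n$ blocks. By Lemma \ref{levi}, the coefficient of $\tau^{-\mu}$ in $P_\mu(\Y)$ becomes $t^{-\mathrm n(\mu)}$. In a free filling of content $\mu$, each row has distinct labels, so row $j$ consists of $1,\dots,\mu'_j$. A label cannot move to the left from one row to the next. So the columns are constant, and their labels are $1,\dots,\ell$, permuted among columns of equal height.

Each box has limiting weight $t^{n-\sigma(s)-\inv(s)}$. A pair of columns $i<i'\le\ell$ contributes $\mu_{i'}$ to $\sum_s\inv(s)$, or one less if the heights are equal and the labels increase. The total weight is therefore $t^{(n-1)|\mu|-2\mathrm n(\mu)}\prod_k[m_k]!$, and $C=C_\mu$.

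The second statement follows from \eqref{Pop} by the argument of Section \ref{ssec:LR}. Since \eqref{Pop} produces symmetric functions, we may evaluate at any permutation of $\zeta(\lambda^-)$.
\end{proof}

For $\mu=(1^k)$, formula \eqref{Pop} gives Macdonald's difference operators. For one-part $\mu$ and $h=q$, explicit operators are due to Noumi and Sano \cite{NS}.

\begin{ex}
Take $n=2$, $h=q$, $\mu=(2)$, $\nu=(1)$ and $\lambda=(2,1)$. Then $z=(q^2t,q)$, $C_\mu=t^2$ and $d_{\lambda^-}/d_{\nu^-}=t$. The two fillings have reading words $12$ and $21$, and we obtain
\[
t^{-1}\Big[K\big(\tfrac1{qt}\big)A_{qt}(t)+K(qt)A_{qt}\big(\tfrac1{q^2t}\big)\Big]=\frac{(1-q^2)(1-qt^2)}{(1-qt)(1-q^2t)},
\]
in agreement with the Pieri rule.
\end{ex}

\end{document}
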